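\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\SA}{\mathbf{S}(A)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OI}{\mathrm{OI}}
\newcommand{\st}{\mathbf{St}}

\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{noti}{Notation}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Weakly polynomial functors, elementary matrices\\
and the noetherian property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Djament's theorem that weakly
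polynomial functors on free modules with split monomorphisms form a locally
noetherian category over a finite ring, and a locally almost noetherian
category over $\Z$. The proof rests on two computations with elementary
matrices and on Dickson's lemma. It applies to every ring whose additive group
is finitely generated.
\end{abstract}

\begin{small}
\begin{center}
\textbf{R\'esum\'e}
\end{center}

Nous red\'emontrons le th\'eor\`eme de noeth\'erianit\'e de Djament pour les
foncteurs faiblement polynomiaux \`a l'aide de deux calculs sur les matrices
\'el\'ementaires et du lemme de Dickson. L'argument vaut pour tout anneau dont
le groupe additif est de type fini.
\end{small}

\medskip

\noindent
{\em Keywords}: polynomial functors; noetherian objects; elementary matrices;
FI-modules; VIC-modules.

\smallskip

\noindent
{\em MSC 2010}: 18A25; 18E15; 20H25.

\section*{Introduction}

The subject of this article is the ascending chain condition for functors on
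the category $\SA$ of finite rank free modules over a ring $A$, in which a
morphism is a monomorphism together with a retraction. This category is also
known as $\mathrm{VIC}(A)$. Djament and Vespa \cite{DV} introduced the
\emph{weakly polynomial} functors on it: those for which the iterated
differences of some order vanish after stabilization. We give a new proof of
the following result, which for finite rings and for $\Z$ is the main theorem
of Djament's article \cite[Th\'eor\`eme~1]{Dja}.

\begin{thi}\label{main}
Let $A$ be a ring whose additive group is finitely generated, and let $\A$ be a
locally noetherian Grothendieck category.
\begin{enumerate}
\item For $A$ finite, the weakly polynomial functors $\SA\to\A$ form a locally
noetherian category.
\item In general, and in particular for $A=\Z$, they form a locally almost
noetherian category.
\end{enumerate}
\end{thi}

(The conclusions assert the existence of a set of noetherian, respectively
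almost noetherian, generators. Two formulations of \emph{almost noetherian}
appear in \cite{Dja}. Both are recalled in Definition~\ref{almost}, and we
prove both.)

The proof in \cite{Dja} uses the description, from \cite{DV}, of polynomial
objects modulo those of lower degree. It then controls the derived functors of
the section functor of a quotient category by three interlocking inductions,
establishes a finite presentation property, and makes a further induction on
the degree. We replace all these steps by a direct proof of the next statement,
from which Theorem~\ref{main} follows in a few lines. Here $\Theta$, or FI, is
the category of finite sets and injections, which maps to $\SA$ by coordinate
embeddings.

\begin{thi}\label{key}
Let $A$ and $\A$ be as above, and let $F:\SA\to\A$ be a weakly polynomial
functor generated by a noetherian subobject of one of its values. The
restriction of $F$ to $\Theta$ has a noetherian subfunctor $E$, with noetherian
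values, such that $E(n)=F(n)$ for all large $n$.
\end{thi}

The idea is as follows. After stabilization, every morphism of $\SA$ is a
coordinate embedding followed by three block transvections
(Lemma~\ref{factor}). If $F$ has degree at most $d$, a block transvection acts
on the stable value of $F$ as an integral combination of products of at most
$d$ elementary matrices (Proposition~\ref{unip}). So we apply words of length
at most $3d$ in elementary matrices to the generating subobject, and obtain a
finitely generated functor $E$ on $\Theta$ with the same stable value as $F$.
In large rank, words of length $3d+1$ then give nothing more, and this forces
$E(n)=F(n)$. We use no derived functors and no structure theorem for polynomial
functors.

\smallskip

Several ingredients come from earlier work. Restriction to $\Theta$ is the
method of \cite[\S5.3]{Dja} for \emph{strongly} polynomial functors whose
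values are assumed noetherian. The noetherian property over $\Theta$ is due to
Church, Ellenberg, Farb and Nagpal \cite{CEFN} for modules, and is extended to
Grothendieck categories in \cite[\S5.2]{Dja}. The proof that we include for
completeness is the Gr\"obner argument of Sam and Snowden \cite{SS}, which has
a precursor in Richter \cite{Ric}; see also the expositions \cite{DjB,Kra}.
Lemma~\ref{factor} is a standard manipulation of the kind used for Whitehead's
lemma and the stable range \cite{Bass}. The closest precedent for
Proposition~\ref{unip} that we know is a lemma of Putman \cite{Put}, who
credits its proof to Harman: in large rank, elementary matrices act unipotently
on the finite-dimensional polynomial coefficient systems in characteristic zero
considered there. What we need is a uniform bound for products of different
matrices, with no finiteness assumption on the functor.

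For finite rings, Putman and Sam \cite{PS1,PS2} proved local noetherianity with
no polynomial hypothesis, for functors to modules over a noetherian ring. This
stronger conclusion requires a much more elaborate Gr\"obner argument, and it
fails for $\Z$. Over $\Z$, Harman \cite{Har} used superrigidity to prove that
finitely generated functors to finite-dimensional complex vector spaces are
noetherian. In Theorem~\ref{key}, the finiteness of the values in large rank is
part of the conclusion. We do not reprove the other results of \cite{Dja}, on
general source categories, the section functor, presentations and Krull
dimension.

\begin{noti}
Throughout, $A$ is a unital ring, not necessarily commutative, and $\A$ is a
Grothendieck category. For an object $M$ of $\A$ and a set $X$, we write $M[X]$
for $\bigoplus_{X}M$.
\end{noti}

\begin{noti}
If $F$ is a functor, $\phi:k\to n$ a morphism of its source and $M$ a subobject
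of $F(k)$, then $\phi M$ denotes the image of $M$ under $F(\phi)$. We say that
$M$ \emph{generates} $F$ if $F(n)=\sum_{\phi:k\to n}\phi M$ for every $n$.
\end{noti}

\tableofcontents

\section{Background on weakly polynomial functors (cf.\ \cite{DV})}

We take the integers $n\geq0$ as the objects of both $\Theta$ and $\SA$; they
stand for $\{1,\dots,n\}$ and for the right module $A^n$ of column vectors. A
morphism $k\to n$ of $\SA$ is a pair $(f,p)$ of matrices over $A$, of sizes
$n\times k$ and $k\times n$, with $pf=1$. An element $g$ of $GL_n(A)$ is
identified with the automorphism $(g,g^{-1})$, so that
$g(f,p)=(gf,pg^{-1})$. An injection $\sigma:k\to n$ is identified with the
morphism $(f,f^{t})$, where $f$ sends the $i$-th basis vector to the
$\sigma(i)$-th. A \emph{$\Theta$-subfunctor} of a functor on $\SA$ is a
subfunctor of its restriction to $\Theta$.

Let $F$ be a functor from $\Theta$ or $\SA$ to $\A$. For $x\in\N$, the kernel
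and cokernel of the canonical morphism $F\to F(x+-)$ are denoted by $\kappa_xF$
and $\delta_xF$. The increasing union of the $\kappa_xF$ is denoted by
$\kappa F$, and $F$ is \emph{stably zero} if $\kappa F=F$.

Let $F(\infty)$ be the colimit of the $F(n)$ along the standard inclusions
$n\to n+1$. Filtered colimits being exact, $F\mapsto F(\infty)$ is exact. As
any two injections $n\to x+n$ differ by a permutation of the target, we also
have
\begin{equation}\label{kappa}
(\kappa F)(n)=\operatorname{Ker}\big(F(n)\to F(\infty)\big).
\end{equation}
Thus $F$ is stably zero if and only if $F(\infty)=0$. When $F$ is defined on
$\SA$, the group $GL_\infty(A)=\bigcup_nGL_n(A)$ acts on $F(\infty)$.

\begin{defi}
A functor $F:\SA\to\A$ is \emph{weakly polynomial of degree at most $d$} if
$\delta_{x_0}\cdots\delta_{x_d}F$ is stably zero for all $x_0,\dots,x_d\in\N$.
It is \emph{weakly polynomial} if this holds for some $d\in\N$.
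\end{defi}

These functors are closed under subobjects, quotients and extensions
\cite[\S1]{DV}. Indeed, by the snake lemma each $\delta_x$ induces an exact
endofunctor of the quotient $\st(\SA,\A)$ of the functor category by the stably
zero functors. The images of the weakly polynomial functors in this quotient
are its \emph{polynomial objects}.

\begin{defi}\label{almost}
A functor is \emph{almost zero} if it vanishes on all large $n$. We call
$F:\SA\to\A$ \emph{almost noetherian} if both of the following hold:
\begin{enumerate}
\item[(a)] for some $N$, the restriction of $F$ to the full subcategory of
objects $n\geq N$ is noetherian;
\item[(b)] the quotient of $F$ by some almost zero subfunctor is noetherian.
\end{enumerate}
\end{defi}

Condition (a) is the one used in the introduction of \cite{Dja}, and (b) is the
one in its \S2.4.

\section{Finiteness over $\Theta$ (cf.\ \cite{CEFN,SS})}

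A functor $E:\Theta\to\A$ is \emph{generated in degrees $\leq m$} if no proper
subfunctor contains $E(0),\dots,E(m)$.

\begin{pr}\label{FI}
If $E:\Theta\to\A$ has noetherian values and is generated in degrees $\leq m$,
then $E$ is noetherian.
\end{pr}

\begin{proof}
Let $\OI\subset\Theta$ be the subcategory of increasing injections. Every
injection is a permutation followed by an increasing injection, so the
restriction of $E$ to $\OI$ is a quotient of
$\bigoplus_{i\leq m}E(i)[\OI(i,-)]$. It therefore suffices to show that
$P=M[\OI(i,-)]$ is noetherian when $M$ is.

Order each set $\OI(i,n)$ lexicographically. For $G\subset P$ and
$f\in\OI(i,n)$, let $L_f(G)\subset M$ be the projection of
$G(n)\cap M[\{g\mid g\leq f\}]$ to the summand indexed by $f$. These are the
graded pieces of a finite filtration of $G(n)$. Hence $G\subsetneq G'$ implies
$L_f(G)\subsetneq L_f(G')$ for some $f$. Composition with an increasing
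injection $h$ preserves the order, so $L_f(G)\subset L_{hf}(G)$.

Suppose that $G_0\subsetneq G_1\subsetneq\cdots\subset P$, and choose $f_j$
with $L_{f_j}(G_j)\subsetneq L_{f_j}(G_{j+1})$. Encode an increasing injection
with source $i$ by the sizes of the $i+1$ gaps left by its image. If each gap
of $f'$ is at least as large as the corresponding gap of $f$, then $f'=hf$ for
some $h$. Every sequence in $\N^{i+1}$ has a subsequence that is nondecreasing
in each coordinate (Dickson's lemma: extract one coordinate at a time). For
consecutive indices $j<j'$ of such a subsequence of $(f_j)$, we get
$$L_{f_j}(G_j)\subsetneq L_{f_j}(G_{j+1})\subset L_{f_{j'}}(G_{j'}).$$
This gives an infinite strictly increasing chain in $M$, a contradiction.
\end{proof}

\begin{lm}\label{torsion}
A noetherian and stably zero functor $Q:\Theta\to\A$ is almost zero.
\end{lm}

\begin{proof}
By the chain condition, $Q=\kappa_xQ$ for some $x$, and $Q$ is generated in
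degrees $\leq m$ for some $m$. Let $n\geq x+m$. For $i\leq m$, every injection
$i\to n$ factors through the canonical injection $i\to x+i$, and so induces
zero. Hence $Q(n)=0$.
\end{proof}

\section{Two computations with elementary matrices}

For $i\neq j$, let $e_{ij}(a)$ be the elementary matrix with entry $a$ in
position $(i,j)$. It satisfies $e_{ij}(a)e_{ij}(b)=e_{ij}(a+b)$, and it
commutes with $e_{i'j'}(b)$ whenever $j\neq i'$ and $j'\neq i$. With the
convention $[g,h]=ghg^{-1}h^{-1}$, we have
\begin{equation}\label{steinberg}
[e_{is}(a),e_{sj}(b)]=e_{ij}(ab)\qquad\text{for distinct $i$, $s$, $j$.}
\end{equation}
A \emph{block transvection} is a matrix $1+v$, where $v$ is supported in
$I\times J$ for two disjoint sets of indices $I$ and $J$. It is the product of
the commuting matrices $e_{ij}(v_{ij})$, for $(i,j)\in I\times J$.

\subsection{Factorization of split monomorphisms}

\begin{lm}\label{factor}
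Let $\phi=(f,p):k\to n$ be a morphism of $\SA$ with $n\geq k$, and let
$\sigma:k\to n$ be the increasing injection onto the last $k$ indices.
\begin{enumerate}
\item If the last $k$ rows of $f$ are zero, then $\phi=u_1u_2u_3\sigma$ for
three block transvections $u_1,u_2,u_3\in GL_n(A)$.
\item If the additive group of $A$ is generated by $r$ elements and
$n\geq(r+1)k$, then $\phi=g\sigma$ for a product $g$ of elementary matrices of
$GL_n(A)$.
\end{enumerate}
\end{lm}

\begin{proof}
1. Use blocks of sizes $n-k$ and $k$, and write $f=\binom{f'}{0}$ and
$p=(p'\ \ p'')$, so that $p'f'=1$. Then
$$\begin{pmatrix}1&-f'\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\p'&1\end{pmatrix}
\begin{pmatrix}f'\\0\end{pmatrix}=\begin{pmatrix}0\\1\end{pmatrix}.$$
These two block transvections thus carry $\phi$ to a morphism with first
component $\binom01$, whose retraction must have the form $(q\ \ 1)$. The block
transvection $\left(\begin{smallmatrix}1&0\\q&1\end{smallmatrix}\right)$
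carries this morphism to $\big(\binom01,(0\ \ 1)\big)=\sigma$. Take for
$u_1,u_2,u_3$ the inverses of these three matrices, in the order of their
application.

2. The rows of $f$ lie in the abelian group $A^k$, a quotient of $\Z^{rk}$.
Lift them to the rows of an $n\times rk$ integer matrix. By the Euclidean
algorithm, repeatedly adding an integer multiple of one row to another brings
this matrix to echelon form, in which only the first $rk$ rows can be nonzero.
The same operations make the last $k$ rows of $f$ zero, and the first assertion
applies.
\end{proof}

\subsection{Unipotence on the stable value}

The next proposition is where the polynomial condition enters the proof. It
holds over any ring.

\begin{pr}\label{unip}
Let $F:\SA\to\A$ be weakly polynomial of degree at most $d$, and let $I$ and
$J$ be disjoint sets of indices. For any elementary matrices
$x_l=e_{i_lj_l}(a_l)$, $0\leq l\leq d$, with $i_l\in I$ and $j_l\in J$, we have
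$$(x_0-1)(x_1-1)\cdots(x_d-1)=0\qquad\text{in }\operatorname{End}(F(\infty)).$$
\end{pr}

\begin{proof}
Choose $2d+2$ distinct indices $s_0,t_0,\dots,s_d,t_d$, different from all the
$i_l$ and $j_l$, and put $y_l=e_{s_lt_l}(1)$. The matrices
$x_0,\dots,x_d,y_0,\dots,y_d$ commute with each other.

We first show that $y=(y_0-1)\cdots(y_d-1)$ is zero on $F(\infty)$. For this we
may conjugate by a permutation and assume that $(s_l,t_l)=(2l+1,2l+2)$. Put
$H=\delta_2^{\,d+1}F$. By definition, $H(n)$ is the quotient of $F(2d+2+n)$ by
the sum of $d+1$ subobjects, the $l$-th being the image of $F(2d+n)$ under the
increasing injection that misses $s_l$ and $t_l$. The matrix $y_l$ acts as the
identity on the $l$-th subobject, so $y$ vanishes on all of them. Thus the
endomorphism $y$ of $F(2d+2+n)$ factors through $H(n)$, compatibly with the
standard inclusions. In the colimit it factors through $H(\infty)=0$.

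We now replace the $y_l$ by the $x_l$, one at a time. Fix $l$ and put
$$z=\prod_{m<l}(x_m-1)\prod_{m>l}(y_m-1)\in\operatorname{End}(F(\infty)).$$
We must show that $(y_l-1)z=0$ implies $(x_l-1)z=0$. Since
$I\cap J=\emptyset$, the three matrices $e_{i_ls_l}(a_l)$, $y_l$ and
$e_{t_lj_l}(1)$ commute with every factor of $z$. The group that they generate
therefore acts on the image of $z$, and $y_l$ acts trivially by assumption.
By~\eqref{steinberg},
$$x_l=\big[\,[e_{i_ls_l}(a_l),y_l],\,e_{t_lj_l}(1)\,\big],$$
so $x_l$ acts trivially as well.
\end{proof}

\section{The noetherian property for weakly polynomial functors}

\begin{conv}
From now on $\A$ is locally noetherian and the additive group of $A$ is
generated by a finite subset $B$, chosen with $B=-B$. The matrices $e_{ij}(b)$
with $b\in B$ are called \emph{basic}. Each $e_{ij}(a)$ is a product of basic
matrices with the same indices $i,j$.
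\end{conv}

\subsection{Filtration by word length}

Let $F:\SA\to\A$ be weakly polynomial of degree at most $d$, and generated by a
noetherian subobject $M$ of $F(k)$. For $c\in\N$, put
$$E_c(n)=\sum_{w,\,\sigma}w\sigma M\ \subset\ F(n),$$
where $\sigma$ runs over the injections $k\to n$ and $w$ over the products of
at most $c$ basic matrices of $GL_n(A)$, including the empty product.

\begin{lm}\label{Ec}
Each $E_c$ is a noetherian $\Theta$-subfunctor of $F$ with noetherian values.
\end{lm}

\begin{proof}
For an injection $\rho$, the relation
$\rho\,e_{ij}(b)=e_{\rho(i)\rho(j)}(b)\,\rho$ holds in $\SA$. Hence $E_c$ is a
$\Theta$-subfunctor. The image of $\sigma$ and the factors of $w$ involve at
most $k+2c$ indices in all. By the same relation, $w\sigma=\rho\,w'\sigma'$,
where $\rho$ enumerates these indices and $w'$, $\sigma'$ are obtained by
renumbering. So $E_c$ is generated in degrees $\leq k+2c$. Each $E_c(n)$ is a
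finite sum of quotients of $M$, hence noetherian, and Proposition~\ref{FI}
applies.
\end{proof}

\begin{lm}\label{stable}
We have $E_{3d}(\infty)=F(\infty)$.
\end{lm}

\begin{proof}
Let $u\in GL_n(A)$ be a block transvection. Write it as a product
$x_1\cdots x_m$ of basic matrices with row indices in $I$ and column indices in
$J$, where $I\cap J=\emptyset$, and expand
$$u=\prod_{l=1}^m\big(1+(x_l-1)\big).$$
By Proposition~\ref{unip}, the terms with more than $d$ factors $x_l-1$ vanish
on $F(\infty)$. So $u$ acts on $F(\infty)$ as an integral linear combination of
products of at most $d$ basic matrices of $GL_n(A)$.

Now $F(\infty)$ is the sum of the images of the subobjects $\phi M$, for all
$n$ and all $\phi:k\to n$. Composing $\phi$ with the standard inclusion
$n\to n+k$ does not change this image, and adds $k$ zero rows to the first
component of $\phi$. By Lemma~\ref{factor}(1), we may thus assume that
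$\phi=u_1u_2u_3\sigma$. On $F(\infty)$, the product $u_1u_2u_3$ acts as an
integral linear combination of products of at most $3d$ basic matrices. The
image of $\phi M$ is therefore contained in $E_{3d}(\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Take $E=E_{3d}$. The functor $E_{3d+1}/E$ is noetherian by Lemma~\ref{Ec} and
stably zero by Lemma~\ref{stable}. By Lemma~\ref{torsion}, there is an integer
$N$ such that $E_{3d+1}(n)=E(n)$ for $n\geq N$. We may assume that
$N\geq(|B|+1)k$.

Let $n\geq N$. For every basic matrix $x\in GL_n(A)$ we have
$xE(n)\subset E_{3d+1}(n)=E(n)$. Hence $E(n)$ is stable under all products of
elementary matrices. It contains $\sigma M$ for every injection
$\sigma:k\to n$, so by Lemma~\ref{factor}(2) it contains $\phi M$ for every
morphism $\phi:k\to n$. Thus $E(n)=F(n)$.
\end{proof}

\subsection{Main results}

\begin{cor}\label{cyclic}
A weakly polynomial functor $F:\SA\to\A$ generated by a noetherian subobject
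$M\subset F(k)$ is almost noetherian. If $A$ is finite, it is noetherian.
\end{cor}

\begin{proof}
Take $E$ as in Theorem~\ref{key}, with $E(n)=F(n)$ for $n\geq N$. A subfunctor
of the restriction of $F$ to the objects $n\geq N$, extended by zero, is a
$\Theta$-subfunctor of $E$. This proves condition~(a) of
Definition~\ref{almost}. It follows that a quotient of $F$ is noetherian as
soon as its values at $0,\dots,N-1$ are noetherian.

If $A$ is finite, this applies to $F$ itself, since each $F(n)$ is then a
finite sum of quotients of $M$.

In general it applies to $F/\kappa F$. Indeed, by~\eqref{kappa} the values of
this functor at $n<N$ embed in its value at $N$, which is a quotient of the
noetherian object $E(N)$. Finally, the $\Theta$-subfunctor $E\cap\kappa F$ is
noetherian and stably zero, hence almost zero by Lemma~\ref{torsion}. It agrees
with $\kappa F$ for $n\geq N$, so $\kappa F$ is almost zero. This proves
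condition~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be weakly polynomial. Each $F(k)$ is the sum of its noetherian
subobjects $M$, so $F$ is the sum of the subfunctors that these generate. These
subfunctors are weakly polynomial, and Corollary~\ref{cyclic} applies to them.
As $F$ varies they form a set up to isomorphism, since they are quotients of
the functors $M[\SA(k,-)]$ with $M$ noetherian. They are the required
generators.
\end{proof}

We also recover the complement to the theorem stated in \cite[\S6.3]{Dja}.

\begin{cor}
The category of polynomial objects of $\st(\SA,\A)$ is locally noetherian.
\end{cor}

\begin{proof}
The quotient functor $\pi$ is exact, commutes with colimits and preserves
noetherian objects \cite[Chapter~III]{Gab}. The objects $\pi F$, with $F$ as in
Corollary~\ref{cyclic}, are therefore generators. They are noetherian because
$\pi F\simeq\pi(F/\kappa F)$.
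\end{proof}

\begin{rem}
As Djament observes in \cite[\S6.3]{Dja}, the word \emph{almost} is necessary
for $A=\Z$. Any $\Z[GL_2(\Z)]$-module defines a stably zero functor
concentrated in rank $2$, and this group ring is not noetherian.
\end{rem}

\end{document}
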